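\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\X}{{\widehat X}}
\newcommand{\ii}{{\mathrm i}}
\renewcommand{\a}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\stab}{\stackrel{d_{st}}{\longrightarrow}}
\newcommand{\convd}{\stackrel{d}{\to}}
\newcommand{\cip}{\stackrel{\mathbb P}{\to}}
\newcommand{\Tmean}{T_n^{\mathrm{mean}}}
\newcommand{\Tmed}{T_n^{\mathrm{med}}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[Optimal estimation of the supremum]{Optimal estimation of the supremum of a L\'evy process with a zooming-in limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
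We study the conditional law of the supremum of a L\'evy process given high frequency observations. Ivanovs and Podolskij found its limit for self-similar processes and linear Brownian motion, and conjectured that the existence of a small-time scaling limit suffices. We prove this whenever the scaling limit is non-monotone, with no further assumption. The limit theorem for the conditional median follows. The one for the conditional mean holds if and only if the estimator is finite and the index $\a$ exceeds $1$. For stable processes with $\a\le1$ we find the exact asymptotics of the conditional mean, whose error is of order $1/n$ or $(\log n)/n$. Finally, the conditional law is asymptotically uniform when the scaling limit is a linear drift, and it may fail to converge when the scaling limit is a stable subordinator.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a L\'evy process $X$ is observed at the times $0,1/n,\dots,1$, and that we want to recover the supremum $\overline X_1$ of the realised path over $[0,1]$. The obvious estimator is the largest observation $M_n$. Its limit theory is due to Asmussen, Glynn and Pitman~\cite{AGP} for Brownian motion. Ivanovs~\cite{I} extended it to all processes satisfying the \emph{zooming-in condition}
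\begin{equation}\label{eq:Z}
(a_uX_{t/u})_{t\ge0}\convd(\X_t)_{t\ge0}\qquad\text{as }u\to\infty
\end{equation}
for some $a_u>0$ and some $\X\not\equiv0$, and moments of the error were studied in~\cite{BI}. The limit $\X$ is a $1/\a$-self-similar L\'evy process with $\a\in(0,2]$. Condition~\eqref{eq:Z} holds with a non-monotone limit for every process with a Brownian component, for generalized hyperbolic processes, and for tempered stable processes of index $\a\in(1,2)$, among many others~\cite[\S2]{BI}.

Optimal estimators are functionals of the conditional law of $\overline X_1$ given the data. Ivanovs and Podolskij~\cite{IP} found the limit of this law when $X$ itself is self-similar and non-monotone, or is a linear Brownian motion. They deduced limit theorems for the conditional median and, if $\a>1$, for the conditional mean. In~\cite[\S4.3]{IP} they conjectured that~\eqref{eq:Z} should be enough, and they named two obstacles. Weak convergence does not in general carry over to conditional laws, and their control of the observations far from the supremum relies on exact self-similarity. Later work has treated zooming in on diffusions~\cite{T} and optimal estimation of occupation and local times of stable processes~\cite{AL,AJP}. As far as we know, the conjecture has remained open.

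The aim of this paper is to settle it. The answer depends on the type of $\X$.
\begin{itemize}
\item If $\X$ is non-monotone, then the limit theorems of~\cite{IP} for the conditional law and the conditional median hold under~\eqref{eq:Z} alone. The one for the conditional mean holds exactly when $\a>1$ and this estimator is finite.
\item If $\X$ is a linear drift, then the conditional law has a different, uniform limit.
\item If $\X$ or $-\X$ is a stable subordinator, then the conditional law need not converge.
\end{itemize}
We also determine the behaviour of the conditional mean for stable processes with $\a\le1$, the range left out in~\cite{IP}.

Two observations remove the obstacles. First, in the non-monotone case \eqref{eq:Z} forces a local limit theorem, even for a purely atomic L\'evy measure. Second, if we keep only the observations in a window \emph{determined by the data}, then the truncation error is bounded by a conditional probability whose expectation is already controlled in~\cite{I}.

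\medskip
The main theorem is stated in \S\ref{sec:main}, together with an efficiency bound and an estimator which does not use the law of $X$. Stable processes with $\a\le1$ are treated in \S\ref{sec:small} and monotone limits in \S\ref{sec:mono}. The proofs are in Appendices~\ref{app:main}--\ref{app:mono}.

\section{Optimal estimation of supremum for a general L\'evy process}\label{sec:main}

We write $\overline X_t,\underline X_t$ for the running supremum and infimum, and put
\[\Delta_j=X_{j/n}-X_{(j-1)/n},\qquad \G_n=\sigma(\Delta_1,\dots,\Delta_n),\qquad V_n=a_n(\overline X_1-M_n).\]
The intervals $[(j-1)/n,j/n]$ are called \emph{cells}. Let $\tau$ be the a.s.\ unique time of the supremum on $[0,1]$, let $I_n$ be the last index with $X_{I_n/n}=M_n$, and let $\Omega_0=\{0<\tau<1\}$. Stable convergence is denoted by $\stab$. In the limits, $\xi$ and the standard uniform variable $U$ are independent of each other and of $X$.

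\subsection{Preliminaries}
Under~\eqref{eq:Z} the function $a_u$ is regularly varying with index $1/\a$, and adding or removing a compound Poisson part changes neither $a_u$ nor $\X$. If $\X$ is non-monotone, then $0$ is regular for both half-lines, so that $\p(\Omega_0)=1$. For these facts see~\cite[\S\S3--4]{I}.

Let $(\xi_t)_{t\in\R}$ be $\X$ seen from its supremum, with the sign chosen so that $\xi\ge0$. For non-monotone $\X$, the processes $(\xi_t)_{t\ge0}$ and $(\xi_{(-t)-})_{t\ge0}$ are independent self-similar Feller processes started at $0$, namely $-\X$ and $\X$ conditioned to stay positive. Put $V=\min_{j\in\Z}\xi_{j+U}$. We use the following known results.

\begin{theorem}[{\cite[Thms.\ 4, 5]{I}, \cite[\S4 and App.\ B]{BI}}]\label{thm:known}
Assume~\eqref{eq:Z}.
\begin{itemize}
\item[(a)] On $\Omega_0$ we have $\xi^n:=(a_n(\overline X_1-X_{\tau+t/n}))_{t\in\R}\stab\xi$ in the Skorokhod topology.
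\item[(b)] On $\Omega_0$ we have $(V_n,I_n-n\tau)\stab(V,t^*)$, where $t^*$ is the point of $U+\Z$ at which $\xi$ equals $V$. For $\X_t=t$ this reads $(V_n,n\tau-I_n)\stab(U,U)$.
\item[(c)] If $\a>1$ and $X$ has bounded jumps, then $(V_n)$ is uniformly integrable.
\end{itemize}
\end{theorem}

Let $\X$ be non-monotone. The function $F(x,y)=\p(\sup_{t\le1}\X_t\le x\mid\X_1=y)$ has a jointly continuous version which vanishes for $x\le y_+$, see~\cite[Lem.\ 3]{IP}. Define
\begin{equation}\label{eq:H}
H(x)=\prod_{j\in\Z}F(x+\xi_{j+U}-V,\ \xi_{j+U}-\xi_{j+1+U}),\qquad x\ge0.
\end{equation}
By~\cite[Thm.\ 2]{IP}, almost surely $H$ is continuous and strictly increasing with $H(0)=0$ and $H(\infty)=1$, and $\int_0^\infty(1-H(x))\D x<\infty$ if $\a>1$.

\subsection{Optimal estimators}
Let $H_n(x)=\p(V_n\le x\mid\G_n)$. The conditional median and conditional mean of $\overline X_1$ are
\[\Tmed=M_n+a_n^{-1}H_n^{-1}(1/2),\qquad \Tmean=M_n+a_n^{-1}\int_0^\infty(1-H_n(x))\D x,\]
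where $H_n^{-1}(q)=\inf\{x:H_n(x)\ge q\}$. The mean may be infinite. The weakest condition under which it can be discussed is
\begin{equation}\label{eq:fin}
\p(\Tmean<\infty)>0\quad\text{for some }n.
\end{equation}
We regard $H_n$ as a random probability measure and use the weak topology. Since $H$ is continuous, convergence to $H$ in this topology is the same as uniform convergence of distribution functions.

\subsection{Limit theory}
\begin{theorem}\label{thm:main}
Assume~\eqref{eq:Z} with a non-monotone $\X$. Then
\begin{align}
(V_n,H_n)&\stab(V,H),\label{eq:law}\\
a_n(\overline X_1-\Tmed)&\stab V-H^{-1}(1/2).\label{eq:med}
\end{align}
For the conditional mean there are two cases.
\begin{itemize}
\item[(i)] If $\a\in(1,2]$ and~\eqref{eq:fin} holds, then $\Tmean<\infty$ a.s.\ for all large $n$, and
\[a_n(\overline X_1-\Tmean)\stab V-\int_0^\infty(1-H(x))\D x.\]
\item[(ii)] If $\a\in(0,1]$, then $\int_0^\infty(1-H(x))\D x=\infty$ a.s., and $a_n(\Tmean-\overline X_1)\cip\infty$.
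\end{itemize}
\end{theorem}

Condition~\eqref{eq:fin} holds if the jumps larger than $1$, or the jumps smaller than $-1$, have a finite mean, because then $\overline X_1$ or $\overline X_1-X_1$ is integrable. It is not implied by~\eqref{eq:Z}, see Remark~\ref{rem:fin}.

The theorem identifies the best asymptotic risk for every bounded Lipschitz loss.

\begin{corollary}\label{cor:eff}
Under the assumptions of Theorem~\ref{thm:main}, for every bounded Lipschitz function $\ell$,
\[\inf_{T}\e\,\ell(a_n(\overline X_1-T))\to\e\inf_{c\in\R}\int\ell(x-c)\,H(\D x),\]
where the first infimum is over all $\G_n$-measurable $T$. In particular, no estimator has error $o_\p(1/a_n)$.
\end{corollary}

\subsection{Unknown law}
The function $H_n$ is rarely computable, but the median can be approximated without knowing the law of $X$. Normalise $\X$ so that $|\X_1|$ has median $1$. Then $F=F_\vartheta$ is determined by $\vartheta=(\a,\rho)$, where $\rho=\p(\X_1>0)$.

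Let $1/\tilde a_n$ be the sample median of the $|\Delta_j|$, so that $\tilde a_n/a_n\cip1$. Let $\vartheta_n\cip\vartheta$ take values in the parameter set. For example, the fraction of positive increments estimates $\rho$, the ratio of the sample medians of absolute two-step and one-step increments estimates $2^{1/\a}$, and the resulting pair can be projected onto the parameter set. Put $\widetilde T_{n,k}=M_n+\tilde a_n^{-1}\widetilde H_{n,k}^{-1}(1/2)$, where
\[\widetilde H_{n,k}(x)=\prod_{I_n-k<j\le I_n+k,\ 1\le j\le n}F_{\vartheta_n}\big(x+\tilde a_n(M_n-X_{(j-1)/n}),\ \tilde a_n\Delta_j\big).\]
This is the truncated plug-in statistic of~\cite[\S4]{IP}, now applied outside the self-similar model.

\begin{corollary}\label{cor:plug}
Under the assumptions of Theorem~\ref{thm:main}, for every $\ep>0$,
\[\lim_{k\to\infty}\limsup_{n\to\infty}\p(a_n|\widetilde T_{n,k}-\Tmed|>\ep)=0.\]
\end{corollary}

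\section{The conditional mean for a stable process with $\a\le1$}\label{sec:small}

Theorem~\ref{thm:main}(ii) says that the conditional mean loses the optimal rate when $\a\le1$. For stable processes we can say by how much.

\begin{theorem}\label{thm:small}
Let $X$ be a non-monotone strictly $\a$-stable process with L\'evy density $\nu$.
\begin{itemize}
\item[(i)] If $\a\in(0,1)$, then
\[n(\Tmean-\overline X_1)\cip\sum_{s\le1}\frac{1}{2\nu(\Delta X_s)}\int_0^\infty z\,\nu(\overline X_1-X_{s-}+z)\,\nu(X_s-\overline X_1-z)\,\D z.\]
The sum runs over the jumps of $X$ and is a.s.\ positive and finite.
\item[(ii)] If $\a=1$, so that $\e e^{\ii\theta X_1}=e^{-\sigma|\theta|+\ii\mu\theta}$ with $\sigma>0$, then
\[\frac n{\log n}(\Tmean-\overline X_1)\cip\frac{\sigma}{2\pi}.\]
\end{itemize}
\end{theorem}

The reason is that an observed jump may, with conditional probability of order $1/n$, consist of an upward and a downward jump in the same cell. The barrier $1/n$ also appears for the moments of $\overline X_1-M_n$ in~\cite{BI}. When $\a=1$, all scales between $1/n$ and $1$ contribute equally, which produces the logarithm. We do not determine the exact order of the error for non-stable $X$ with $\a\le1$.

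\section{Monotone limits}\label{sec:mono}

A monotone $\X$ is a linear drift or, up to sign, a stable subordinator. The first case includes every process of bounded variation with non-zero drift. Formula~\eqref{eq:H} no longer describes the limit in either case.

\begin{theorem}\label{thm:mono}
\begin{itemize}
\item[(i)] Assume~\eqref{eq:Z} with $\X_t=t$ or $\X_t=-t$. Then
\[\sup_{x\ge0}\big|H_n(x)-1_{\Omega_0^c}-(x\wedge1)1_{\Omega_0}\big|\cip0,\qquad a_n(\overline X_1-\Tmed)\stab(U-\tfrac12)1_{\Omega_0}.\]
\item[(ii)] For every $\a\in(0,1)$ there is a L\'evy process satisfying~\eqref{eq:Z}, with $\X$ an $\a$-stable subordinator, for which $H_n$ does not converge in distribution.
\end{itemize}
\end{theorem}

By time reversal, (ii) also holds for the negative of a stable subordinator. Hence $H_n$ converges for every process attracted to $\X$ if and only if neither $\X$ nor $-\X$ is a stable subordinator. We make no claim about the conditional mean for monotone limits.

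\appendix

\section{Proofs for non-monotone limits}\label{app:main}

In this appendix \eqref{eq:Z} holds with a non-monotone $\X$. Put $Y^n_t=a_nX_{t/n}$ and $\e e^{\ii\theta X_t}=e^{-t\Psi(\theta)}$. Let $f_t$ be the density of $\X_t$, which is bounded, continuous and positive on $\R$. Constants $C,c>0$ may change from line to line.

\subsection{Convergence of bridges}
The next two proofs follow the classical routes to local limit theorems and to convergence of bridges, cf.~\cite{L,CU}.

\begin{lemma}\label{lem:llt}
The function $\Re\Psi$ is regularly varying at $\infty$ with index $\a$. For every $t>0$, $Y^n_t$ has a bounded continuous density $f^n_t$, and $\|f^n_t-f_t\|_\infty\to0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:Z}, $\Psi(a_n\theta)/n$ converges locally uniformly to the exponent $\widehat\Psi(\theta)$ of $\X$, and $\Re\widehat\Psi(\theta)=c|\theta|^\a$ with $c>0$. For large $\theta$ take the largest $n$ with $a_n\le\theta$. Since $a_{n+1}/a_n\to1$, we have $\theta/a_n\to1$, and so $\Re\Psi(\lambda\theta)/\Re\Psi(\theta)\to\lambda^\a$ for every $\lambda>0$. In particular, $e^{-t\Psi}$ is integrable.

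Potter's bounds~\cite[Thm.\ 1.5.6]{BGT} give $\Re\Psi(a_n\theta)/n\ge c|\theta|^{\a/2}$ for $|\theta|\ge1$ and large $n$. By dominated convergence,
\[2\pi\|f^n_t-f_t\|_\infty\le\int\big|e^{-t\Psi(a_n\theta)/n}-e^{-t\widehat\Psi(\theta)}\big|\D\theta\to0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:bridge}
There are versions of $F_n(x,y)=\p(\overline Y{}^n_1\le x\mid Y^n_1=y)$ such that, for every $K>0$,
\[\sup_{|y|\le K}\sup_{x}|F_n(x,y)-F(x,y)|\to0.\]
\end{lemma}
\begin{proof}
For $\delta\in(0,1/2]$ the Markov property shows that
\[F_n^\delta(x,y)=\e\big[f^n_\delta(y-Y^n_{1-\delta});\ \overline Y{}^n_{1-\delta}\le x\big]/f^n_1(y)\]
is a version of $\p(\overline Y{}^n_{1-\delta}\le x\mid Y^n_1=y)$. The reversed process $(Y^n_1-Y^n_{(1-s)-})_{s\le1}$ has the law of $Y^n$ and the same terminal value. If $Y^n$ exceeds $x$ during $[1-\delta,1]$, then the reversed process goes below $Y^n_1-x$ during $[0,\delta]$. Hence
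\begin{equation}\label{eq:sandwich}
0\le F^\delta_n(x,y)-F_n(x,y)\le\|f^n_{1-\delta}\|_\infty\,\p(\underline Y^n_\delta\le y-x)/f_1^n(y)
\end{equation}
for all rational $x,\delta$ and all $y$ outside a set $\mathcal N_n$ which is null for the law of $Y_1^n$. Redefine $F_n(\cdot,y)=F(\cdot,y)$ for $y\in\mathcal N_n$. The analogue of~\eqref{eq:sandwich} for $\X$, with $F^\delta$ defined in the same way, holds for all $y$ by continuity.

Let $y_n\to y$ with $y_n\notin\mathcal N_n$, and let $x>y_+$ be rational. The supremum of $\X$ over $[0,1-\delta]$ has no atoms, so \eqref{eq:Z} and Lemma~\ref{lem:llt} give $F^\delta_n(x,y_n)\to F^\delta(x,y)$. Therefore
\[\limsup_n|F_n(x,y_n)-F(x,y)|\le\|f_{1-\delta}\|_\infty\,\p\Big(\inf_{t\le\delta}\X_t\le y-x\Big)\big/f_1(y),\]
which tends to $0$ as $\delta\downarrow0$. The function $F(\cdot,y)$ is a continuous distribution function vanishing at $y_+$. By P\'olya's theorem $F_n(\cdot,y_n)\to F(\cdot,y)$ uniformly, and likewise $F(\cdot,y_n)\to F(\cdot,y)$ uniformly. Compactness of $[-K,K]$ completes the proof.
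\end{proof}

\subsection{Observations near the supremum}
Put $u^n_i=a_n(\overline X_1-X_{(\lceil n\tau\rceil+i)/n})$. For fixed $i$ the time involved lies in $[0,1]$ with probability tending to one. The following is implicit in~\cite{I}; we derive it from Theorem~\ref{thm:known} for completeness.

\begin{lemma}\label{lem:window}
For every $k$ we have $(V_n,(u^n_i)_{|i|\le k})\stab(V,(\xi_{i+U})_{|i|\le k})$.
\end{lemma}
\begin{proof}
Let $g$ be a bounded continuous function of a path restricted to a compact interval. Let $Z$ be a bounded continuous function of finitely many values of $X$, and let $m\ne0$ be an integer. Put $h=1/(2|m|n)$ and mark with a prime the quantities built from $X'=X_{h+\cdot}-X_h$.

With probability tending to one, $\tau'=\tau-h$ and $g(\xi'^n)=g(\xi^n)$. Moreover $Z'-Z\cip0$. Since $X'$ has the law of $X$,
\[\e[Zg(\xi^n)e^{2\pi\ii mn\tau}]=\e[Z'g(\xi'^n)e^{2\pi\ii mn\tau'}]=-\e[Zg(\xi^n)e^{2\pi\ii mn\tau}]+o(1),\]
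so this expectation tends to $0$. Together with Theorem~\ref{thm:known}(a) this gives $(\xi^n,\lceil n\tau\rceil-n\tau)\stab(\xi,U)$.

Almost surely $\xi$ is continuous at the points of $U+\Z$, so the $u_i^n$ converge jointly. Finally, $V_n=\min_{|i|\le l}u^n_i$ on the event $\{|I_n-n\tau|<l\}$. By Theorem~\ref{thm:known}(b) this event has probability close to one, uniformly in $n$, when $l$ is large.
\end{proof}

\subsection{The conditional law and the median}
\begin{proof}[Proof of~\eqref{eq:law} and~\eqref{eq:med}]
Given $\G_n$, the paths over the cells are independent bridges. Thus
\[H_n(x)=\prod_{j=1}^nF_n\big(x+a_n(M_n-X_{(j-1)/n}),\ a_n\Delta_j\big).\]
Let $H_{n,k}$ be the product over $I_n-k<j\le I_n+k$ only. Because $I_n$ is $\G_n$-measurable, $H_{n,k}(x)$ is the conditional probability that $X\le M_n+x/a_n$ on these cells. If $|n\tau-I_n|<k$, then the supremum over these cells is $\overline X_1$. Hence $0\le H_{n,k}-H_n\le\p(|n\tau-I_n|\ge k\mid\G_n)$, and Theorem~\ref{thm:known}(b) yields
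\begin{equation}\label{eq:trunc}
\lim_{k\to\infty}\limsup_n\e\|H_{n,k}-H_n\|_\infty=0.
\end{equation}

Now consider $H^*_{n,k}(x)=\prod_{|i|\le2k}F_n(x+u^n_i-V_n,u^n_i-u^n_{i+1})$, where cells outside $[0,1]$ are omitted. On $\{|n\tau-I_n|<k\}$ we have $H_n\le H^*_{n,k}\le H_{n,k}$, so \eqref{eq:trunc} holds for $H^*_{n,k}$ as well. Lemmas~\ref{lem:bridge} and~\ref{lem:window} give $(V_n,H^*_{n,k})\stab(V,H^*_k)$, where $H^*_k$ is the product~\eqref{eq:H} restricted to $|j|\le2k$. By Dini's theorem on $[0,\infty]$, $H^*_k\to H$ uniformly a.s.

The approximation theorem~\cite[Thm.\ 3.2]{Bi}, applied conditionally on an arbitrary event, proves~\eqref{eq:law}. The median is a continuous functional at every strictly increasing distribution function, which gives~\eqref{eq:med}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eff}]
The infimum over $T$ equals $\e\inf_c\int\ell(x-c)H_n(\D x)$, since a near-minimiser can be chosen measurably among the rationals. The functional $\mu\mapsto\inf_c\int\ell(x-c)\mu(\D x)$ is bounded and is Lipschitz for the bounded Lipschitz metric, so \eqref{eq:law} applies. For $\ell(x)=|x|\wedge1$ the limit is positive because $H$ is not a point mass.
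\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plug}]
The proof of Lemma~\ref{lem:bridge} uses only weak convergence of the processes and uniform convergence of their densities. Both hold for the self-similar processes as $\vartheta'\to\vartheta$, because their exponents are $c_\vartheta|\theta|^\a e^{-\ii\pi\a(\rho-1/2)\operatorname{sgn}\theta}$ with $c_\vartheta$ continuous. Hence $F_{\vartheta'}\to F_\vartheta$ in the sense of that lemma.

For fixed $k$ the arguments of the factors of $H_{n,k}$ are tight, by Lemma~\ref{lem:window} and Theorem~\ref{thm:known}(b). Therefore $\|\widetilde H_{n,k}-H_{n,k}\|_\infty\cip0$. By~\eqref{eq:law}, the difference $H_n^{-1}(1/2+\eta)-H_n^{-1}(1/2-\eta)$ is small in probability for small $\eta$ and large $n$. Now use~\eqref{eq:trunc}.
\end{proof}

\subsection{The conditional mean for $\a>1$}
Let $X^r$ be $X$ with the jumps of modulus larger than $r$ removed. Let $C_r$ be the event that there is such a jump in $[0,1]$, and let $E_{n,r}=\{\max_j|\Delta_j|\le r/2\}\in\G_n$. For any L\'evy process,
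\begin{equation}\label{eq:big}
\lim_{r\to\infty}\liminf_n\p(E_{n,r})=1,\qquad \p(E_{n,r}\cap C_r)=O(1/n).
\end{equation}
The first statement holds because $\max_j|\Delta_j|$ tends to the modulus of the largest jump. For the second, on $E_{n,r}\cap C_r$ some cell contains two large jumps, or else one large jump and an increment of $X^r$ of modulus above $r/2$. For a given cell both events have probability $O(n^{-2})$, the latter by independence and Chebyshev's inequality.

\begin{lemma}\label{lem:W}
Assume $\a>1$ and~\eqref{eq:fin}, and let $W_t=\overline X_t-(X_t)_+$. There is $t_1>0$ such that $\e[W_t;|X_t|\le K]<\infty$ for all $K$ and all $t\le t_1$. Moreover, for every $K$,
\[\e[(W_t-8)_+;\,|X_t|\le K]=O(t^2)\qquad\text{as }t\downarrow0.\]
\end{lemma}
\begin{proof}
Write $X=X'+N$ with $X'=X^1$. The compound Poisson process $N$ has some rate $\lambda$, and we denote by $k_t$ its number of jumps in $[0,t]$. Put $R_t=\sup_{s\le t}|X'_s|$. A path with at most one jump is monotone, so
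\[W_t\le2R_t+\overline N_t1_{\{k_t\ge2\}}.\]
At its exit from $[-1,1]$ the process $X'$ has modulus at most $2$. The strong Markov property and Doob's inequality give $\p(R_t>2m)\le\p(R_t\ge1)^m\le(Ct)^m$ for $t\le1$. Hence $\e(R_t-4)_+=O(t^2)$. As $R_t$ is integrable, it remains to prove that
\begin{equation}\label{eq:N}
\e[\overline N_t;\ k_t\ge2,\ |X_t|\le K]\le C_Kt^2,\qquad t\le t_1.
\end{equation}

By Lemma~\ref{lem:llt} applied to $X'$, the density of $X'_s$ is jointly continuous in space and in $s>0$. Since $\Re\Psi$ has index $\a>1$, the process $X'$ has unbounded variation, and so $X'_s$ has support $\R$~\cite[Thm.\ 24.10]{S}. Its density is therefore positive on a dense open set, and by the convolution identity it is positive everywhere.

Let~\eqref{eq:fin} hold for $n_0$, and put $t_0=1/n_0$ and $t_1=t_0/2$. Then $\e[\overline X_{t_0}\mid X_{t_0}]$ is finite with positive probability. So there is a bounded set $B$ of positive Lebesgue measure with $\e[\overline X_{t_0};X_{t_0}\in B]<\infty$. Since $\overline N_{t_0}\le\overline X_{t_0}+R_{t_0}$,
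\begin{equation}\label{eq:B}
\e[\overline N_{t_0};\ X_{t_0}\in B]<\infty.
\end{equation}
The number $c_K=\inf\{\p(X'_s+w\in B):s\in[t_1,t_0],\,|w|\le K\}$ is positive. By the Markov property,
\[c_K\,\p(|X'_t+z|\le K)\le\p(X'_{t_0}+z\in B),\qquad z\in\R,\ t\le t_1.\]
Given $k_t=k$, the law of $(\overline N_t,N_t)$ does not depend on $t$. Also $\p(k_t=k)\le e^{\lambda t_0}(t/t_0)^2\,\p(k_{t_0}=k)$ for $k\ge2$. So the left side of~\eqref{eq:N} is at most $c_K^{-1}e^{\lambda t_0}(t/t_0)^2$ times the expectation in~\eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $W^{(j)}$ be the supremum of $X$ over the $j$th cell minus the larger of its two endpoint values. Then $\overline X_1-M_n\le8+\sum_j(W^{(j)}-8)_+$. By Lemma~\ref{lem:W}, $\Tmean$ is a.s.\ finite for large $n$. By that lemma and~\eqref{eq:big},
\[\e[V_n;E_{n,r}\cap C_r]\le a_n\big(8\,\p(E_{n,r}\cap C_r)+n\,O(n^{-2})\big)=O(a_n/n)\to0.\]
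Outside $C_r$ the variable $V_n$ equals its analogue $V_n^r$ for $X^r$. Since $\int_L^\infty(1-H_n(x))\D x=\e[(V_n-L)_+\mid\G_n]$ and $E_{n,r}\in\G_n$, Markov's inequality gives
\[\limsup_n\p\Big(\int_L^\infty(1-H_n(x))\D x>\ep\Big)\le\limsup_n\p(E_{n,r}^c)+\ep^{-1}\sup_n\e(V^r_n-L)_+.\]
The right side tends to $0$ as $L\to\infty$ and then $r\to\infty$, by Theorem~\ref{thm:known}(c) and~\eqref{eq:big}. The integrals over $[0,L]$ converge jointly with $V_n$ by~\eqref{eq:law}, and the result follows.
\end{proof}

\begin{remark}\label{rem:fin}\rm
Let $X=X'+N$, where $X'$ is a Brownian motion and the L\'evy measure of $N$ has mass $2^{-k}$ at each of $\pm4^k$, $k\ge1$. Considering paths with two jumps gives $\e[\overline N_t;N_t=0]=\infty$ for all $t>0$. So~\eqref{eq:B} fails for every $t_0$ and $B$, and $\Tmean=\infty$ a.s.\ for all $n$.
\end{remark}

\section{Proofs for $\a\le1$}\label{app:small}

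Here $X$ is a non-monotone strictly $\a$-stable process with $\a\le1$, densities $f_t$ and positivity parameter $\rho\in(0,1)$. It has jumps of both signs. We use the following standard facts, see~\cite[\S14]{S} and~\cite[Ch.\ VIII]{Be}. We have $f_1(y)\sim\nu(y)$ as $|y|\to\infty$, and hence
\begin{equation}\label{eq:f}
c\,t(|y|+t^{1/\a})^{-1-\a}\le f_t(y)\le Ct|y|^{-1-\a}.
\end{equation}
Also $\p(\overline X_1>x)\sim\int_x^\infty\nu(y)\D y$ as $x\to\infty$, and $\p(\overline X_1\le x)\le Cx^{\a\rho}$. The same holds for $-X$, with $1-\rho$ in place of $\rho$.

\subsection{The tail of the bridge supremum}
For $u,v>0$ put
\begin{align*}
q_h(u,v)&=\p(\overline X_h>u\mid X_h=u-v),\\
\gamma(u,v)&=\frac1{2\nu(u-v)}\int_0^\infty\nu(u+z)\nu(-v-z)\D z,\qquad u\ne v.
\end{align*}
Note that $q_h(u+x,v+x)$ is non-increasing in $x$.

\begin{lemma}\label{lem:q}
We have $q_h(u,v)\le Ch(u\wedge v)^{-1-2\a}(|u-v|+h^{1/\a})^{1+\a}$. If $h\downarrow0$ and $(u_h,v_h)\to(u,v)\in(0,\infty)^2$ with $u\ne v$, then $q_h(u_h,v_h)/h\to\gamma(u,v)$.
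\end{lemma}
\begin{proof}
Let $T$ be the first passage time above $u$. By~\cite[Lem.\ 3]{IP} and scaling,
\begin{equation}\label{eq:pass}
q_h(u,v)f_h(u-v)=\e[f_{h-T}(u-v-X_T);\,T<h].
\end{equation}
As in~\cite[Lem.\ 4]{IP}, the right side is at most $Chv^{-1-\a}\cdot hu^{-\a}$. With~\eqref{eq:f} this proves the bound.

Now let $T$ correspond to $u_h$, and consider the measure $h^{-1}\p(T/h\in\D s,X_T\in\D z)$ on $s<1$. By the compensation formula, on $z>u_h$ it has density $\e[\nu(z-X_{hs});\overline X_{hs}\le u_h]$. For $z>u$ the lower limit of this density is at least $\nu(z)$. The total mass tends to $\int_u^\infty\nu(z)\D z$. By Scheff\'e's argument the measure converges in total variation to $\D s\,\nu(z)\D z$ on $(0,1)\times(u,\infty)$.

The function $h^{-1}f_{h(1-s)}(u_h-v_h-z)$ is uniformly bounded on $z\ge u_h$ and converges to $(1-s)\nu(u-v-z)$. So the right side of~\eqref{eq:pass}, divided by $h^2$, tends to $\frac12\int_u^\infty\nu(z)\nu(u-v-z)\D z$. Finally, $f_h(u_h-v_h)/h\to\nu(u-v)$.
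\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Apply Lemma~\ref{lem:q} to $\X$. By~\eqref{eq:H} and monotonicity,
\[1-H(L)\ge\max_jq_1(L+\xi_{j+U},L+\xi_{j+1+U}).\]
With $h=L^{-\a}$, the right side has the law of $\max_jq_h(1+\xi_{h(j+U)},1+\xi_{h(j+1+U)})$. After division by $h$, the lower limit of this as $h\downarrow0$ is at least $\gamma(1+\xi_{s-},1+\xi_s)>0$, for any jump time $s$ of $\xi$. Since $\a\le1$, we conclude that
\[\lim_{\delta\downarrow0}\limsup_{L\to\infty}\p\big(L(1-H(L))<\delta\big)=0.\]
On the event $\{\int_0^\infty(1-H(x))\D x<\infty\}$ we have $L(1-H(L))\to0$, so this event is null. For any process attracted to $\X$ we have $a_n(\Tmean-\overline X_1)\ge\int_0^L(1-H_n(x))\D x-V_n$. Apply~\eqref{eq:law} and let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}(i)}
Take $a_n=n^{1/\a}$ and put $D_j=M_n-X_{j/n}$. Let
\[Q_n(x)=\p(\overline X_1-M_n>x\mid\G_n)=1-\prod_{j=1}^n\big(1-q_{1/n}(x+D_{j-1},x+D_j)\big),\]
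so that $\Tmean=M_n+\int_0^\infty Q_n(x)\D x$. Summing over the jumps of $X$, put
\[G(x)=\sum_{s\le1}\gamma(x+\overline X_1-X_{s-},\ x+\overline X_1-X_s).\]
By Fubini's theorem, the limit claimed in (i) is $\int_0^\infty G(x)\D x$, and it is positive.

\emph{Step 1.} We show that for all $\a\le1$ and $\ep>0$,
\begin{equation}\label{eq:far}
n\int_\ep^\infty Q_n(x)\D x\cip\int_\ep^\infty G(x)\D x<\infty.
\end{equation}
Lemma~\ref{lem:q} gives $G(x)\le Cx^{-1-2\a}\sum_{s\le1}|\Delta X_s|^{1+\a}$, whence the finiteness. It also gives
\[n\,q_{1/n}(x+D_{j-1},x+D_j)\le Cx^{-1-2\a}\big(|\Delta_j|^{1+\a}+n^{-1-1/\a}\big).\]
By~\eqref{eq:f}, the sum of the last factor over the cells with $|\Delta_j|\le\delta$ has mean at most $C\delta+n^{-1/\a}$. Almost surely, for large $n$ the remaining cells are those containing the finitely many jumps of modulus above $\delta$. To these we apply the limit in Lemma~\ref{lem:q} and dominated convergence.

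Letting $\delta\downarrow0$ proves~\eqref{eq:far} with $\Sigma_n(x)=\sum_jq_{1/n}(x+D_{j-1},x+D_j)$ in place of $Q_n(x)$. This suffices, since $\Sigma_n-\Sigma_n^2\le Q_n\le\Sigma_n$ and $\sup_{x\ge\ep}\Sigma_n(x)=O_\p(1/n)$.

\emph{Step 2.} We show that $\p(V_n>x)\le Cx^{-\a}$ for all $n$ and $x$. We may assume $x\ge1$ and, by scaling, work on $[0,n]$ with unit cells. Let $A_j$ and $B_j$ be the heights of the supremum over the $j$th cell above $X_{j-1}$ and above $X_j$. If $V_n>x$ and the overall supremum falls in that cell, then
\[A_j,B_j>x,\qquad\sup_{t\le j-1}X_t-X_{j-1}\le A_j,\qquad\sup_{j\le t\le n}X_t-X_j\le B_j.\]
The two suprema are independent of each other and of $(A_j,B_j)$, and they have the laws of $-\underline X_{j-1}$ and $\overline X_{n-j}$. Hence
\[\p(V_n>x)\le C\sum_{j=1}^nj^{\rho-1}(n-j+1)^{-\rho}\ \e\big[A_1^{\a(1-\rho)}B_1^{\a\rho};\ A_1>x,\ B_1>x\big],\]
and the sum over $j$ is bounded in $n$. The strong Markov property at first passage above $a$ gives
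\[\p(A_1>a,B_1>b)\le\p(\overline X_1>a)\,\p\Big(\sup_{t\le1}|X_t|>b/2\Big)\le C(ab)^{-\a}.\]
Splitting the ranges of $A_1$ and $B_1$ dyadically, we bound the expectation by $Cx^{-\a}$.

\emph{Step 3.} Let $\a<1$. Step 2 says that $n\,\e Q_n(x)\le Cx^{-\a}$, and so $n\,\e\int_0^\ep Q_n(x)\D x\le C\ep^{1-\a}$. By~\eqref{eq:far} and Fatou's lemma, $\e\int_0^\ep G(x)\D x\le C\ep^{1-\a}$ too. Letting $\ep\downarrow0$ in~\eqref{eq:far} gives $n(\Tmean-M_n)\cip\int_0^\infty G(x)\D x<\infty$. Finally, $n(\overline X_1-M_n)=n^{1-1/\a}V_n\cip0$.\qed

\subsection{Proof of Theorem~\ref{thm:small}(ii)}
Now $\nu(y)=\sigma/(\pi y^2)$. Put
\[\kappa=\frac\sigma{2\pi},\qquad\Lambda_n=\frac n{\log n}\int_0^1Q_n(x)\D x.\]
By~\eqref{eq:far} and the tightness of $V_n$, it is enough to show that $\Lambda_n\cip\kappa$. We prove a lower bound in probability and a matching upper bound in mean.

We use Bertoin's representation~\cite{Be93}, see also~\cite[Lem.\ 6]{IP}. There are a copy of $\xi$ and random times $\tau_T$, with $\tau_T$ and $T-\tau_T$ increasing to $\infty$, with the following property. For each $T$, the restriction of $\xi$ to $[-\tau_T,T-\tau_T]$ has the law of the process $(\overline X_T-X_t)_{t\in[0,T]}$ with time measured from the supremum.

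\emph{Step 1.} We show that $\Gamma=\sum_s\gamma(1+\xi_{s-},1+\xi_s)$ has mean $\kappa$. By the representation, $\e\Gamma$ is the increasing limit of
\[g(T)=\e\sum_{s\le T}\gamma(1+\overline X_T-X_{s-},\ 1+\overline X_T-X_s).\]
Apply the Mecke formula, inserting a jump of size $y$ at time $s$. Then $\overline X_T-X_{s-}$ becomes $u=P\vee(y+P')$, where $P$ and $P'$ are independent with the laws of $-\underline X_s$ and $\overline X_{T-s}$. The intensity $\nu(y)$ cancels the denominator of $\gamma$. The map $(y,z)\mapsto(u+z,u-y+z)$ takes $\R\times(0,\infty)$ onto $(P,\infty)\times(P',\infty)$ and preserves Lebesgue measure. Therefore
\[g(T)=\frac{\sigma^2}{2\pi^2}\int_0^T\e\frac1{1-\underline X_s}\ \e\frac1{1+\overline X_{T-s}}\,\D s.\]

Let $\phi_\pm(b,\lambda)$ be the Laplace exponents of the two ladder processes, normalised so that $b+\Psi(\theta)=\phi_+(b,-\ii\theta)\phi_-(b,\ii\theta)$. We average over an exponential $T$ of rate $b$ and write $1/(1+x)=\int_0^\infty e^{-\lambda(1+x)}\D\lambda$. The Wiener--Hopf factorisation~\cite[Ch.\ VI]{Be} gives
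\[\int_0^\infty be^{-bT}g(T)\D T=\frac{\sigma^2}{2\pi^2}\int_0^\infty\frac{e^{-\lambda}\D\lambda}{\phi_+(b,\lambda)}\int_0^\infty\frac{e^{-\lambda}\D\lambda}{\phi_-(b,\lambda)}.\]
Here $\phi_+(0,\lambda)=k_+\lambda^\rho$ and $\phi_-(0,\lambda)=k_-\lambda^{1-\rho}$, with $k_+k_-=|\Psi(1)|$. Also $|\Psi(1)|\sin\pi\rho=\sigma$, because $\rho=\frac12+\frac1\pi\arctan\frac\mu\sigma$. Letting $b\downarrow0$ and using the reflection formula,
\[\e\Gamma=\frac{\sigma^2}{2\pi^2}\cdot\frac\pi{|\Psi(1)|\sin\pi\rho}=\kappa.\]

\emph{Step 2: lower bound.} We may assume that $\overline X_1-X_{\tau+t}=\xi_t$ for $t\in[-\tau,1-\tau]$. For $K\ge1$ and $x>0$ define
\[\Phi_K(x)=K\wedge\inf_{0<h\le x/K,\ w\in\R}\ \frac xh\Big[1-\prod_i\big(1-q_h(x+\xi_{w+ih},x+\xi_{w+(i+1)h})\big)\Big],\]
where the product is over those $i$ with $[w+ih,w+(i+1)h]\subset[-Kx,Kx]$. The infimum is measurable by the projection theorem. Keeping only the factors which cover finitely many fixed jumps, we see from Lemma~\ref{lem:q} that $\liminf_{K\to\infty}\Phi_K(1)\ge\Gamma$. Thus $\liminf_K\e\Phi_K(1)\ge\kappa$.

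The maps $\xi\mapsto(\xi_{xt}/x)_{t\in\R}$ preserve the law of $\xi$ and turn $\Phi_K(1)$ into $\Phi_K(x)$. An invariant event belongs, up to null sets, to $\sigma(\xi_t:|t|\le\delta)$ for every $\delta>0$. It is therefore trivial, by Blumenthal's law for the two halves of $\xi$. So $(\Phi_K(e^{-t}))_{t\in\R}$ is stationary, bounded and ergodic.

Let $\delta=\tau\wedge(1-\tau)$. Since $D_j\le\xi_{j/n-\tau}$, monotonicity gives $nxQ_n(x)\ge\Phi_K(x)$ for $K/n\le x\le\delta/K$. By the ergodic theorem,
\[\liminf_n\Lambda_n\ge\lim_n\frac1{\log n}\int_{K/n}^{\delta/K}\Phi_K(x)\frac{\D x}x=\e\Phi_K(1)\quad\text{a.s.}\]
Letting $K\to\infty$ we obtain $\e(\kappa-\Lambda_n)_+\to0$.

\emph{Step 3: upper bound.} We compute the mean discretization error of $X^r$ from Spitzer's identity, a method used for example in~\cite{DL}. Let $\Psi_r$ be the exponent of $X^r$ and $M_n^r$ its grid maximum. Put
\[m(t)=\frac{\e(X^r_t)_+}t=\frac\mu2+\frac1\pi\int_0^\infty\frac{\Re(1-e^{-t\Psi_r(\theta)})}{t\theta^2}\D\theta.\]
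Differentiating and substituting $\theta=v/t$,
\[tm'(t)=-\frac1\pi\int_0^\infty\frac{\Re\big(1-(1+w)e^{-w}\big)}{v^2}\D v,\qquad w=t\Psi_r(v/t).\]
For $t\le1$ we have $|w|\le Cv$, and $\Re w\ge c|w|$ whenever $|w|\ge1$. So the numerator is $O(v^2\wedge1)$. As $t\downarrow0$ we have $w\to vz$ with $z=\sigma-\ii\mu$, and $\int_0^\infty(1-(1+vz)e^{-vz})v^{-2}\D v=z$. Hence $tm'(t)$ is bounded on $(0,1]$ and tends to $-\sigma/\pi$ at $0$.

Spitzer's identity reads $\e M^r_n=\frac1n\sum_{k=1}^nm(k/n)$, and in the limit $\e\overline X{}^r_1=\int_0^1m(t)\D t$. With $\{\cdot\}$ denoting the fractional part,
\[\e(\overline X{}^r_1-M^r_n)=-\frac1n\int_0^1m'(t)\{nt\}\D t\sim\kappa\,\frac{\log n}n.\]
Since $E_{n,r}\in\G_n$, it follows from~\eqref{eq:big} that
\[\e[\Lambda_n;E_{n,r}]=\frac n{\log n}\e[(\overline X_1-M_n)\wedge1;E_{n,r}]\le\kappa+o(1).\]
Combined with Step 2, this gives $\limsup_n\e[(\Lambda_n-\kappa)_+;E_{n,r}]\le\kappa\limsup_n\p(E_{n,r}^c)$. Let $r\to\infty$ to conclude that $\Lambda_n\cip\kappa$.\qed

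\section{Proofs for monotone limits}\label{app:mono}

\subsection{Linear drift}
\begin{proof}[Proof of Theorem~\ref{thm:mono}(i)]
The process $(X_{(1-t)-}-X_1)_{t\le1}$ has the law of $-X$ and the same $V_n$, $\G_n$ and $\Omega_0$ as $X$. So we may assume that $\X_t=t$. Then $\tau>0$ a.s., and $1_{\{I_n<n\}}\to1_{\Omega_0}$ a.s. Outside $\Omega_0$ we have $V_n=0$ and $I_n=n$.

For a path $\omega$ on $[0,1]$ let $\eta(\omega)$ be the first time of its supremum. On $\{I_n<n\}$ let $\eta_n$ be this time for the path of $X$ over cell number $I_n+1$, rescaled to unit length. Otherwise let $\eta_n=0$. By Theorem~\ref{thm:known}(b), on $\Omega_0$ we have $\eta_n=n\tau-I_n$ with probability tending to one. Hence
\begin{equation}\label{eq:eta}
V_n-\eta_n\cip0,\qquad\eta_n\stab U1_{\Omega_0}.
\end{equation}

We use the classical cyclic shift of a bridge. Let $\omega^s$ be obtained from $\omega$ by moving its increments over $[0,s]$ to the end. For a L\'evy process this operation preserves the law and the terminal value. So almost every bridge law is invariant under all rational shifts. If $\omega(0)=0$, $\omega(1)\le0$ and $\eta(\omega)>s$, then $\eta(\omega^s)=\eta(\omega)-s$, because the relocated part does not exceed the supremum of the rest.

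On $\{I_n<n\}$ the increment over cell $I_n+1$ is negative, and given $\G_n$ the path over this cell is a bridge. Therefore the probabilities $\p(\eta_n\in(\frac{i-1}m,\frac im]\mid\G_n)$, $i=1,\dots,m$, are non-increasing in $i$. Their sum is at most one, so for rational $x\in(0,1)$,
\[1_{\{I_n<n\}}\big(\p(\eta_n\le x\mid\G_n)-x\big)\ge0.\]
By~\eqref{eq:eta} the mean of this variable tends to $0$, and hence the variable tends to $0$ in $L^1$. Using $V_n-\eta_n\cip0$, we get $H_n(x)\cip1_{\Omega_0^c}+x1_{\Omega_0}$ for $x\in(0,1)$. Also $H_n(0)=\p(V_n=0\mid\G_n)\cip1$ on $\Omega_0^c$. Monotonicity in $x$ gives uniform convergence. Consequently $H_n^{-1}(1/2)\cip\frac121_{\Omega_0}$, and~\eqref{eq:eta} completes the proof.
\end{proof}

\subsection{Stable subordinator}
\begin{proof}[Proof of Theorem~\ref{thm:mono}(ii)]
Choose a set $\mathcal M$ of positive integers such that both $\mathcal M$ and its complement contain arbitrarily long intervals. Let
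\[J=1+\sum_{m\in\mathcal M}\epsilon_m2^{-m},\]
where the $\epsilon_m$ are independent and uniform on $\{0,1\}$. Let $X=S-N$, where $S$ is an $\a$-stable subordinator and $N$ is an independent compound Poisson process with rate $1$ and jumps distributed as $J$. Then~\eqref{eq:Z} holds with $a_n=n^{1/\a}$ and $\X=S$, and $\p(\Omega_0)>0$.

Let $Z_j=a_n\Delta_j$, and let $A_j$ be $a_n$ times the height of the supremum over the $j$th cell above $X_{(j-1)/n}$. On $\Omega_0$ the supremum is reached just before a jump of $N$. So, almost surely for large $n$, we have $\tau$ in cell $j^*=I_n+1$, $Z_{j^*}<0$ and $V_n=A_{j^*}$. Outside $\Omega_0$ we have $I_n=n$ and $V_n=0$.

The event $\{Z_1<0\}$ differs by probability $o(1/n)$ from the event that $N$ jumps exactly once in the first cell and $S_{1/n}<1$. Therefore the law of $(A_1,Z_1)$ given $Z_1<0$ is within $o(1)$, in total variation, of the law of $(S_U,S_1-a_nJ)$, where $S$, $U$, $J$ are independent. Since $\p(Z_1<0)\le1/n$, a union bound over the cells gives, uniformly over Borel sets $B\subset\R^2$,
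\begin{equation}\label{eq:transfer}
\p\big(I_n<n,\ (A_{j^*},Z_{j^*})\in B\big)\le\p\big((S_U,S_1-a_nJ)\in B\big)+o(1).
\end{equation}

We consider sequences of $n$ for which $\log_2a_n$ lies within $1$ of the midpoint of an integer interval $[m_1,m_2]$ with $m_2-m_1\to\infty$. Then $L_n=a_n2^{1-m_1}\to\infty$ and $\delta_n=a_n2^{-m_2}\to0$.

First take the intervals inside $\mathcal M$. Then $a_nJ$ is the sum of a uniform variable on $\{0,\delta_n,\dots,L_n-\delta_n\}$ and an independent remainder. The pair $(S_U,S_1)$ has a density, and translation is continuous in $L^1$. So, at a cost of $o(1)$ in total variation, we may replace this variable by a uniform variable on $[0,L_n]$. After that, deleting $S_1$ from the second coordinate costs at most $\e[1\wedge(S_1/L_n)]\to0$.

Thus $A_1$ and $Z_1$ are asymptotically independent in total variation given $Z_1<0$. It follows that
\[\e\big[\,|\p(A_1\le x\mid Z_1)-\p(S_U\le x)|\ \big|\ Z_1<0\big]\to0.\]
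The same union bound transfers this to cell $j^*$, and so along this sequence
\begin{equation}\label{eq:first}
H_n(x)\cip1_{\Omega_0^c}+\p(S_U\le x)1_{\Omega_0},\qquad x\ge0.
\end{equation}

Next take the intervals inside the complement of $\mathcal M$. Then $a_nJ$ is a multiple of $L_n$ plus a number in $[0,\delta_n]$. Consequently $(S_1-a_nJ+\delta_n)\bmod L_n$ lies in $[S_1,S_1+\delta_n]$ with probability tending to one. Define $R_n=(Z_{j^*}+\delta_n)\bmod L_n$ on $\{I_n<n\}$, and $R_n=0$ otherwise. By~\eqref{eq:transfer}, the sequence $R_n$ is tight and $\p(V_n\le R_n)\to1$. As $R_n$ is $\G_n$-measurable, $H_n(R_n)\cip1$.

Choose $K$ with $\limsup\p(R_n>K)<\p(\Omega_0)$, and then $0<\ep<\p(S_U>K)$. Along the second sequence,
\[\liminf\p(H_n(K)\ge1-\ep)>\p(\Omega_0^c).\]
The set of measures giving mass at least $1-\ep$ to $[0,K]$ is weakly closed, and the limit in~\eqref{eq:first} belongs to it with probability $\p(\Omega_0^c)$. So $H_n$ cannot have the same limit in distribution along the two sequences.
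\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} R.~Altmeyer and R.~Le~Gu\'evel. Optimal $L^2$-approximation of occupation and local times for symmetric stable processes. \emph{Electron. J. Stat.} 16:2859--2883, 2022.
\bibitem{AJP} C.~Amorino, A.~Jaramillo and M.~Podolskij. Optimal estimation of the local time and the occupation time measure for an $\alpha$-stable L\'evy process. \emph{Mod. Stoch. Theory Appl.} 11, 2024.
\bibitem{AGP} S.~Asmussen, P.~Glynn and J.~Pitman. Discretization error in simulation of one-dimensional reflecting Brownian motion. \emph{Ann. Appl. Probab.} 5:875--896, 1995.
\bibitem{Be93} J.~Bertoin. Splitting at the infimum and excursions in half-lines for random walks and L\'evy processes. \emph{Stochastic Process. Appl.} 47:17--35, 1993.
\bibitem{Be} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{Bi} P.~Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.
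\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BI} K.~Bisewski and J.~Ivanovs. Zooming-in on a L\'evy process: failure to observe threshold exceedance over a dense grid. \emph{Electron. J. Probab.} 25, no.~113, 2020.
\bibitem{CU} L.~Chaumont and G.~Uribe Bravo. Markovian bridges: weak continuity and pathwise constructions. \emph{Ann. Probab.} 39:609--647, 2011.
\bibitem{DL} E.~H.~A.~Dia and D.~Lamberton. Connecting discrete and continuous lookback or hindsight options in exponential L\'evy models. \emph{Adv. in Appl. Probab.} 43:1136--1165, 2011.
\bibitem{I} J.~Ivanovs. Zooming in on a L\'evy process at its supremum. \emph{Ann. Appl. Probab.} 28:912--940, 2018.
\bibitem{IP} J.~Ivanovs and M.~Podolskij. Optimal estimation of some random quantities of a L\'evy process. arXiv:2001.02517, 2020. Published as: Optimal estimation of the supremum and occupation times of a self-similar L\'evy process. \emph{Electron. J. Stat.} 16:892--934, 2022. Numbering refers to the arXiv version.
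\bibitem{L} T.~M.~Liggett. An invariance principle for conditioned sums of independent random variables. \emph{J. Math. Mech.} 18:559--570, 1968.
\bibitem{S} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{T} J.~D.~Th{\o}stesen. Local behavior of diffusions at the supremum. arXiv:2111.09048, 2021.
\end{thebibliography}
\end{document}
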